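# The prime ideal theorem in Pincus's model, and the Halpern–Lévy theorem with higher dependent choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Holy and Schilhan gave a modern construction of Pincus's model of ZF + DC + ¬AC in which every set can be linearly ordered. We prove that this model satisfies the Boolean prime ideal theorem. We then show that, for every regular uncountable $\kappa$, the extension of any model of ZFC by $\kappa$ Cohen reals has an inner model of $\mathrm{DC}_{<\kappa}$ and the prime ideal theorem in which every set injects into the product of an ordinal with the reals, but the reals cannot be well-ordered. Both results follow from one criterion, whose proof uses no partition theorem.

## 1. Introduction

Write $\mathbb R=2^\omega$. We consider the following principles.

- OP: every set can be linearly ordered.
- BPI: every nontrivial Boolean algebra has a prime ideal.
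- KW (Kinna–Wagner): every set injects into the power set of an ordinal.
- $\mathrm{KW}(\mathbb R)$: every set injects into $\eta\times\mathbb R$ for some ordinal $\eta$.
- $\mathrm{DC}_{<\kappa}$: dependent choice of length $\delta$ holds for all cardinals $\delta<\kappa$. Thus DC is $\mathrm{DC}_{<\omega_1}$.

In ZF, $\mathrm{BPI}\Rightarrow\mathrm{OP}$ and $\mathrm{KW}(\mathbb R)\Rightarrow\mathrm{KW}\Rightarrow\mathrm{OP}$.

### Previous results

The basic Cohen model satisfies BPI and $\mathrm{KW}(\mathbb R)$ (Halpern and Lévy [HL]), but DC fails there. With DC, the following theories are known to be consistent relative to ZF. My account of Pincus's papers follows [HS1, HS2, Ra, Z].

1. **OP + DC + ¬AC.** This is due to Pincus [P1]. Holy and Schilhan [HS1] gave a modern proof, by a symmetric iteration of length $\omega_1$.
2. **OP + $\mathrm{DC}_{<\kappa}$ + ¬AC.** This is also from [P1], with a new proof in [HS2]. The reals are well-orderable in the models of [HS2].
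3. **BPI + DC + ¬AC.** This is due to Pincus [P2]; see also Ransom [Ra]. Zapletal [Z] strengthened ¬AC to "there is no Vitali set".
4. **The Partition Principle + choice for well-ordered families + ¬AC.** This is proved in the preprint [O]. In that model every nonempty set is an image of some $A\times\eta$ with $A\subseteq\mathcal P(\omega_1)$, so the model satisfies KW + DC.

Pincus conjectured in [P1] that BPI already holds in the candidate model constructed there. Ransom [Ra, §1] lists this as a longstanding open conjecture.

### New results

**Theorem A.** *The model of* ZF + DC + ¬AC *constructed in* [HS1] *satisfies* BPI *and* $\mathrm{KW}(\mathbb R)$.

**Theorem B.** *Let $V\models\mathrm{ZFC}$, let $\kappa$ be regular and uncountable in $V$, and let $V[G]$ be an extension by $\kappa$ Cohen reals. There is a transitive model $N$ of* ZF*, with $V\subseteq N\subseteq V[G]$, which is closed under ${<}\kappa$-sequences in $V[G]$ and satisfies the following.*

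1. $\mathrm{DC}_{<\kappa}$.
2. BPI.
3. $\mathrm{KW}(\mathbb R)$.
4. *Every family of nonempty well-orderable sets has a choice function.*
5. *Some $\kappa$-sequence of nonempty sets of reals has no choice function. In particular, $\mathrm{DC}_\kappa$ fails and $\mathbb R$ cannot be well-ordered.*

No cardinal arithmetic is assumed, and $N$ has the same cardinals and cofinalities as $V$. Relative consistency statements follow as usual. For example, if ZF is consistent, then so is
$$\mathrm{ZF}+\mathrm{DC}_{\omega_1}+\mathrm{BPI}+\mathrm{KW}(\mathbb R)+\text{“}\mathbb R\text{ cannot be well-ordered”}.$$

Theorem A replaces OP by BPI in the main theorem of [HS1] without changing the model. It thus proves the conjectured statement for Pincus's first model, in the form given to it by Holy and Schilhan.

Theorem B strengthens results 1 and 2 and the theorem of [P2] simultaneously. None of results 1–4 combines BPI with KW and DC. For $\kappa>\omega_1$, none of them gives even OP + $\mathrm{DC}_{<\kappa}$ with non-well-orderable reals. Theorem B does not subsume the special features of [Z] and [O]: our model has a Vitali set by (4), and choice for well-ordered families fails by (5).

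**Sources of ideas.** Passing to a minimal definable closed set in §2 is Halpern's device of a maximal invariant ideal, as used in [HL]. Repický [Re] treats the basic Cohen model by an induction on supports. The hereditarily almost disjoint towers of §4 are adapted from [P1, HS2]. Making the index set countable in an auxiliary extension is in the spirit of [KS] and [Ra, §5]. The main new ingredients are hypothesis (H3) below and the proof of Proposition 3.

## 2. A criterion for the prime ideal theorem

### 2.1. The setting

Let $W$ be a set-generic extension of $V\models\mathrm{ZFC}$. By the theorem of Laver and Woodin [L], $V$ is definable in $W$ from a parameter in $V$. Throughout this section we work in $W$, where choice holds.

Fix a parameter $\Pi$ and a set $A$, whose elements we call *points*. The letters $s,u,c,E$ denote finite sets of points. Let $D(s)$ be the class of sets definable in $W$ from $\Pi$, elements of $s$, and elements of $V$.

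A *term* is a triple $t=(\varphi,\theta,v)\in V$, where $\varphi$ is a formula and $\theta$ is an ordinal. For a finite sequence $\bar a$ of points, let $t[\bar a]$ be the unique $x$ with $W_\theta\models\varphi(x,v,\Pi,\bar a)$. If there is no such unique $x$, let $t[\bar a]=\emptyset$. By reflection,
$$D(s)=\{t[\bar a]:t\text{ is a term}\}\quad\text{whenever }\bar a\text{ enumerates }s.$$
So the relation "$x\in D(s)$" is definable with parameters from $D(\emptyset)$, and may be used in definitions. Anything definable from members of $D(s)$ belongs to $D(s)$.

By well-ordering a sufficiently large set of terms in $V$ and taking least terms, we obtain two facts.

**(D1)** If $X\in D(E)$, then $X\cap D(E)$ has a well-ordering in $D(E)$.

**(D2)** Suppose $\langle (S_y,\bar a_y):y\in Y\rangle\in D(E)$, each $\bar a_y$ is a finite sequence of points, and each $S_y$ meets $D(E\cup\operatorname{ran}\bar a_y)$. Then $\langle S_y:y\in Y\rangle$ has a choice function in $D(E)$.

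Let $N$ be the class of sets that are hereditarily in $\bigcup_sD(s)$. We assume $A\in D(\emptyset)$ and $A\subseteq N$. The class $N$ is transitive, contains $V$, is closed under the Gödel operations, and has each $N\cap W_\alpha$ as an element. Hence $N\models\mathrm{ZF}$ [J, Theorem 13.9].

Suppose further that $D(\emptyset)$ contains a strict partial order $\prec$ on $A$ and a *rank* function $\operatorname{rk}:A\to\mathrm{Ord}$ such that $b\prec a$ implies $\operatorname{rk}b<\operatorname{rk}a$. Put
$$\operatorname{cl}(s)=\{b\in A: b\preceq a\text{ for some }a\in s\}.$$
Our hypotheses are these.

**(H1)** If $b\prec a$, then $b\in D(\{a\})$.

**(H2)** For distinct points $a,b$, some set in $D(\emptyset)$ contains $a$ but not $b$.

**(H3)** Suppose $X\subseteq A$, $X\in D(s)$ and $a\in X\setminus\operatorname{cl}(s)$. Then there are a finite set $c$ of points of rank less than $\operatorname{rk}a$ and a proper filter $\mathcal F\in D(c)$ on $A$ with $X\in\mathcal F$.

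The filter in (H3) is a filter in $W$, and need not belong to $N$.

**Theorem 1.** *Under* (H1)–(H3), *the model $N$ satisfies* BPI*, and in $N$ every set injects into $\eta\times A^{<\omega}$ for some ordinal $\eta$.*

The *weight* $w(s)$ is the natural (Hessenberg) sum of the ordinals $\omega^{\operatorname{rk}a}$ for $a\in s$. The weight strictly decreases when a point is deleted, or is replaced by finitely many points of smaller rank.

### 2.2. Supports

**Lemma 2.** *For each $x\in\bigcup_sD(s)$ there is a unique $s$ of least weight with $x\in D(s)$. Denote it by $\operatorname{supp}x$. If $x\in D(u)$, then $\operatorname{supp}x\subseteq\operatorname{cl}(u)$.*

*Proof.* Let $s$ have least weight with $x\in D(s)$. By (H1), $s$ is a $\prec$-antichain.

Suppose that $x\in D(u)$ and $a\in s\setminus\operatorname{cl}(u)$. Put $s'=s\setminus\{a\}$, so $a\notin\operatorname{cl}(u\cup s')$. Write $x=t[a,\bar z]$, where $\bar z$ enumerates $s'$. The set
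$$X=\{b\in A:t[b,\bar z]=x\}$$
belongs to $D(u\cup s')$ and contains $a$. Take $c$ and $\mathcal F$ from (H3). Then $x$ is the unique $y$ with $\{b:t[b,\bar z]=y\}\in\mathcal F$. Hence $x\in D(c\cup s')$, although $w(c\cup s')<w(s)$. This contradiction shows that $s\subseteq\operatorname{cl}(u)$.

It follows that any two choices of $s$ are antichains with the same closure, so they are equal. ∎

The set $A$ has a linear order in $D(\emptyset)$. Indeed, well-order $\mathcal P(A)\cap D(\emptyset)$ by (D1), and compare two points at the first set that contains exactly one of them. Such a set exists by (H2). Let $\bar s_x$ be the increasing enumeration of $\operatorname{supp}x$.

Given $X\in N$, choose a sequence $\langle t_\xi:\xi<\eta\rangle\in V$ of terms such that each $x\in X$ equals some $t_\xi[\bar s_x]$. Send $x$ to $(\xi,\bar s_x)$ for the least such $\xi$. This map is injective and belongs to $N$. This proves the second assertion of Theorem 1.

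### 2.3. Definable elements of closed sets

The spaces $2^X$ carry the product topology. They are computed in $W$, so they are compact.

**Proposition 3.** *The following holds for every ordinal $\gamma$.*

$(S_\gamma)$ *Let $E$ be any finite set of points and let $X\in D(E)$. Suppose that each element of $X$ lies in $D(E\cup s)$ for some $s$ with $w(s)<\gamma$. Then every nonempty closed $K\subseteq2^X$ with $K\in D(E)$ has an element in $D(E)$.*

*Proof.* Assume $(S_\delta)$ for all $\delta<\gamma$, and let $E,X,K$ be given.

We may assume that $K$ is minimal among the nonempty closed sets in $D(E)$. To arrange this, use (D1) to list the closed subsets of $K$ that lie in $D(E)$. Run through the list, intersecting with the next set whenever the result is nonempty. At limit stages the intersection is nonempty by compactness. The final set lies in $D(E)$ and is minimal.

It now suffices to show that all members of $K$ agree at each $x\in X$. Then $K$ is a singleton, and its element lies in $D(E)$.

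Fix $x\in X$, and choose $s$ of least weight $\delta<\gamma$ with $x\in D(E\cup s)$. If $s=\emptyset$, both sets $\{k\in K:k(x)=i\}$ lie in $D(E)$, and we are done by minimality. So assume $s\neq\emptyset$.

**Step 0: reduction to a product.** Let $a^*\in s$ have the largest rank occurring in $s$, say $\rho$. Let $z^*=(z^*_1,\dots,z^*_m)$ enumerate $s\setminus\{a^*\}$, where possibly $m=0$. Write $x=t[\bar e,a^*,z^*]$, where $\bar e$ enumerates $E$.

By (H1) and the choice of $s$, we have $a^*\notin\operatorname{cl}(E)$. By (H2), there is a set $Y\in D(E)$ that contains no entry of $z^*$ and satisfies
$$a^*\in Y\subseteq\{a\in A\setminus\operatorname{cl}(E):\operatorname{rk}a=\rho\}.$$
Put
$$Z=\{z\in(A\setminus Y)^m:\operatorname{rk}z_i=\operatorname{rk}z_i^*\text{ for all }i\}.$$
Since $\prec$ increases rank, we have:

$(*)$ If $a\in Y$, and $u$ consists of points of rank at most $\rho$ that differ from $a$, then $a\notin\operatorname{cl}(E\cup u)$.

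Say that $k\in K$ *matches* $g\in2^{Y\times Z}$ if $k(t[\bar e,a,z])=g(a,z)$ for all $(a,z)\in Y\times Z$ with $t[\bar e,a,z]\in X$. Let $L$ be the set of all $g$ matched by some $k\in K$. Then $L$ is nonempty and lies in $D(E)$. It is closed, being the projection of a compact set.

It suffices to find $g\in L\cap D(E)$. The members of $K$ that match such a $g$ form a nonempty closed set in $D(E)$. By minimality this set is $K$, so every $k\in K$ has $k(x)=g(a^*,z^*)$.

We fix some notation.

- For a function $g$ of two variables, $g_a$ denotes $g(a,\cdot)$.
- A *pattern* is a finite partial function from $Z$ to $2$.
- For $a_1,\dots,a_n\in Y$ and patterns $\sigma_1,\dots,\sigma_n$, the statement $\operatorname{Bad}(a_1,\dots,a_n;\bar\sigma)$ says that no $g\in L$ satisfies $\sigma_i\subseteq g_{a_i}$ for all $i$.
- $\Phi$ is the set of proper filters $\mathcal F$ on $A$ such that $Y\in\mathcal F$ and $\mathcal F\in D(c)$ for some finite set $c$ of points of rank less than $\rho$.
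- For $\mathcal F\in\Phi$, the expression $\forall^{\mathcal F}b\ \psi(b)$ means $\{b\in Y:\psi(b)\}\in\mathcal F$.

Both $Z$ and $\Phi\times Z$ belong to $D(E)$. Each of their elements lies in $D(u)$ for some $u$ with $w(u)<\delta$, because the summand $\omega^\rho$ contributed by $a^*$ has been deleted or replaced by finitely many smaller powers of $\omega$. So $(S_\delta)$ applies to these two index sets, over $E$ and over any larger finite set.

**Step 1: assigning values to filters.** Let $L^*$ be the set of $h\in2^{\Phi\times Z}$ for which there are no $n\ge1$, filters $\mathcal F_1,\dots,\mathcal F_n\in\Phi$ and patterns $\sigma_i\subseteq h_{\mathcal F_i}$ satisfying
$$\forall^{\mathcal F_n}b_n\cdots\forall^{\mathcal F_1}b_1\ \operatorname{Bad}(b_1,\dots,b_n;\bar\sigma).\tag{1}$$
The filters need not be distinct. The set $L^*$ lies in $D(E)$. It is closed, since non-membership is witnessed by finitely many values of $h$.

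To see that $L^*\neq\emptyset$, take any $g^0\in L$. Extend each $\mathcal F\in\Phi$ to an ultrafilter $U_{\mathcal F}$, and let $h(\mathcal F,z)$ be the $U_{\mathcal F}$-limit of $g^0(b,z)$. Suppose (1) held for some patterns $\sigma_i\subseteq h_{\mathcal F_i}$. The set $B_i=\{b\in Y:\sigma_i\subseteq g^0_b\}$ belongs to $U_{\mathcal F_i}$, so it meets every member of $\mathcal F_i$. We can therefore choose successively $b_n\in B_n,\dots,b_1\in B_1$ so that $\operatorname{Bad}(b_1,\dots,b_n;\bar\sigma)$ holds. This contradicts $g^0\in L$.

By $(S_\delta)$, we may now fix $h\in L^*\cap D(E)$.

**Step 2: assigning values to points.** Call a pattern $\sigma$ *excluded at* $a\in Y$ if there is a set of triples $R\in D(E)$ with the following two properties.

(i) $(a,d,\sigma)\in R$ for some $d$ and some finite $u$ with $d\in D(u)$ and $a\notin\operatorname{cl}(u)$.

(ii) There are no $\mathcal F\in\Phi$, set $d'$ and pattern $\tau\subseteq h_{\mathcal F}$ such that $\forall^{\mathcal F}b\ (b,d',\tau)\in R$.

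Let $L_a$ be the set of $f\in2^Z$ that extend no pattern excluded at $a$. Each $L_a$ is closed, and $\langle L_a:a\in Y\rangle\in D(E)$.

We claim that $L_a\ne\emptyset$. Let $\sigma_1,\dots,\sigma_r$ be excluded at $a$, with witnesses $R_i,d_i,u_i$. Put
$$X'=\{b\in Y:(b,d_i,\sigma_i)\in R_i\text{ for all }i\le r\}.$$
Then $a\in X'$. Also $X'\in D(u)$, where $u$ consists of the points in $E$, the points in the sets $u_i$, and the entries of the tuples in the domains of the $\sigma_i$. By (i) and $(*)$, we have $a\notin\operatorname{cl}(u)$. So (H3) gives $\mathcal F\in\Phi$ with $X'\in\mathcal F$. By (ii), $h_{\mathcal F}$ extends none of $\sigma_1,\dots,\sigma_r$. The claim follows by compactness.

By $(S_\delta)$ applied over $E\cup\{a\}$, each $L_a$ has an element in $D(E\cup\{a\})$. By (D2), there is $g\in2^{Y\times Z}\cap D(E)$ with $g_a\in L_a$ for all $a\in Y$.

**Step 3: $g\in L$.** Suppose not. Since $L$ is closed and nonempty, there are $n\geq1$, distinct $a_1,\dots,a_n\in Y$ and patterns $\sigma_i\subseteq g_{a_i}$ with $\operatorname{Bad}(a_1,\dots,a_n;\bar\sigma)$. Fix this $n$. We will replace the points by filters one at a time, allowing the other data to change.

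For $0\le j\le n$, a *$j$-witness* is a tuple
$$(\mathcal F_1,\dots,\mathcal F_j,\ a_{j+1},\dots,a_n,\ \sigma_1,\dots,\sigma_n)$$
in which the $\sigma_i$ are patterns and:

- $\mathcal F_i\in\Phi$ and $\sigma_i\subseteq h_{\mathcal F_i}$ for $i\le j$;
- $a_{j+1},\dots,a_n$ are distinct elements of $Y$, and $\sigma_i\subseteq g_{a_i}$ for $i>j$;
- $\forall^{\mathcal F_j}b_j\cdots\forall^{\mathcal F_1}b_1\ \operatorname{Bad}(b_1,\dots,b_j,a_{j+1},\dots,a_n;\bar\sigma)$.

We have just seen that a $0$-witness exists. Suppose a $j$-witness is given, with $j<n$. Let $R$ be the set of all triples $(b,d',\tau)$ such that inserting $b$ into the tuple $d'$ at position $j+1$ produces a $j$-witness whose $(j+1)$st pattern is $\tau$. Then $R\in D(E)$, since $g,h,L,\Phi,Y,Z\in D(E)$.

Let $d$ be the given witness with $a_{j+1}$ deleted, so that $(a_{j+1},d,\sigma_{j+1})\in R$. We have $d\in D(u)$, where $u$ consists of:

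- finitely many points of rank less than $\rho$, used to define $\mathcal F_1,\dots,\mathcal F_j$;
- the points $a_{j+2},\dots,a_n$;
- the entries of the tuples in the domains of the patterns.

By $(*)$, $a_{j+1}\notin\operatorname{cl}(u)$. So $R$ satisfies (i) for $\sigma_{j+1}$ at $a_{j+1}$.

However, $\sigma_{j+1}\subseteq g_{a_{j+1}}\in L_{a_{j+1}}$, so $\sigma_{j+1}$ is not excluded at $a_{j+1}$. Hence (ii) fails for $R$. That is, there are $\mathcal F\in\Phi$, $d'$ and $\tau\subseteq h_{\mathcal F}$ with $\forall^{\mathcal F}b\ (b,d',\tau)\in R$. As $\mathcal F$ is proper, at least one such $b$ exists, so $d'$ has the required form. Inserting $\mathcal F$ into $d'$ at position $j+1$ gives a $(j+1)$-witness.

By induction there is an $n$-witness. This is an instance of (1), contradicting $h\in L^*$. So $g\in L\cap D(E)$, as required. ∎

*End of the proof of Theorem 1.* Let $B\in N$ be a nontrivial Boolean algebra, and choose $E$ so that $B$ and its operations lie in $D(E)$. The homomorphisms $B\to2$ in $W$ form a nonempty closed subset of $2^B$, and this set lies in $D(E)$. Apply $(S_\gamma)$ with $\gamma$ larger than all weights. We obtain a homomorphism in $D(E)$. It is a subset of $N$, so it belongs to $N$. Its kernel is a prime ideal. ∎

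## 3. Proof of Theorem A

### 3.1. The model

The model of [HS1, §5] comes from a finite support symmetric iteration of length $\omega_1$. The first stage adds $\omega$ Cohen reals. Each later stage adds $\omega$ generic surjections from $\omega$ onto the set of all earlier generics. We describe it in the form needed for §2.

Let $I=\omega_1\times\omega$, and call $\alpha$ the *level* of $(\alpha,n)$. Let $P$ consist of the finite partial functions $p$ on $I\times\omega$ such that

- $p(i,k)\in2$ if $i$ has level $0$;
- $p(i,k)\in\alpha\times\omega$ if $i$ has level $\alpha>0$.

Order $P$ by reverse inclusion, and call $p(i,\cdot)$ *row $i$* of $p$. Given a generic $G$, put $\mathbf g=\bigcup G$. Define $a_i(k)=\mathbf g(i,k)$ at level $0$, and $a_i(k)=a_{\mathbf g(i,k)}$ at higher levels. By genericity the $a_i$ are distinct.

Let $\mathcal G$ be the group of level-preserving permutations of $I$ that move finitely many indices. It acts on $P$ by moving both the row indices and the values that lie in $I$. The canonical names satisfy $\pi\dot a_i=\dot a_{\pi i}$. Put
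$$W=V[G],\qquad \Pi=\{\pi G:\pi\in\mathcal G\},\qquad A=\{a_i:i\in I\}.$$
The parameter $\Pi$ has a $\mathcal G$-invariant name.

The resulting class $N$ is the model of [HS1]. To see this, note that the conditions of their iteration whose coordinates are explicit finite functions, with values in $2$ or among the canonical names for earlier generics, form a dense copy of $P$. Density follows by induction on the largest coordinate in the support. On this copy, their automorphisms $\tau_f$ act as $\mathcal G$. By [HS1, Lemma 17], their parameter $\Gamma$ corresponds to $\Pi$. By [HS1, Lemmas 15 and 19], each element of their model is definable in $V[G]$ from $\Gamma$, finitely many $a_i$, and elements of $V$. Conversely, a subset of their model that is definable from these parameters has a hereditarily symmetric name, since the parameters have symmetric names. Equality follows by $\in$-induction; it is also stated in [HS1, §6].

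### 3.2. The hypotheses

Let $\operatorname{rk}a_i$ be the level of $i$, and let $b\prec a$ mean $\operatorname{rk}b<\operatorname{rk}a$. Every filter in $\Pi$ gives the same set $A$ and the same rank function, so these belong to $D(\emptyset)$. By induction on rank, $A\subseteq N$.

**(H1).** By genericity, a point of positive rank enumerates all points of smaller rank.

**(H2).** For $a$ of rank $0$, put $r(a)=a$. For $a$ of positive rank, put $r(a)(k)=a(k)(0)$ if $a(k)$ has rank $0$, and $r(a)(k)=0$ otherwise. By genericity, distinct points of the same rank give distinct reals. Thus
$$a\mapsto(\operatorname{rk}a,r(a))\tag{2}$$
is an injection of $A$ into $\omega_1\times\mathbb R$ that lies in $D(\emptyset)$. This implies (H2).

**(H3).** Let $X=t[\bar a]$, where $\bar a$ enumerates $s=\{a_i:i\in e\}$. Let $a_j\in X\setminus\operatorname{cl}(s)$, and let $\alpha$ be the level of $j$. Then $j\notin e$, and all indices in $e$ have level at most $\alpha$. Choose $p\in G$ forcing $\dot a_j\in t[\dot{\bar a}]$.

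Let $p'$ be the restriction of $p$ to rows of level at most $\alpha$. Then $p'$ forces the same statement. Indeed, given $q\le p'$, choose $\pi\in\mathcal G$ that fixes all indices of level at most $\alpha$ and moves the higher nonempty rows of $p$ to rows that are empty in $q$. Then $\pi p$ is compatible with $q$ and forces the statement. So we may assume $p=p'$. In particular, no index of level $\alpha$ occurs as a value of $p$.

Put
$$Q=\{a_{j'}:j'\text{ has level }\alpha\text{ and }p(j,\cdot)\subseteq\mathbf g(j',\cdot)\}.$$
By genericity, $Q$ is infinite. It is the set of points of rank $\alpha$ that take finitely many prescribed values. Hence $Q\in D(c)$, where $c=\emptyset$ if $\alpha=0$, and $c=\{a_{p(j,k)}:(j,k)\in\operatorname{dom}p\}$ otherwise. The points of $c$ have rank less than $\alpha$.

Suppose that $a_{j'}\in Q$, that $j'\notin e$, and that row $j'$ of $p$ is empty. For the transposition $\pi=(j\ j')$ we have $\pi p\in G$, and $\pi p$ forces $\dot a_{j'}\in t[\dot{\bar a}]$. So $X$ contains all but finitely many elements of $Q$. The filter on $A$ generated by the cofinite subsets of $Q$ therefore witnesses (H3).

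Theorem 1 now gives BPI. Together with the injection (2) and a canonical coding of finite sequences, it also gives $\mathrm{KW}(\mathbb R)$. DC and ¬AC are proved in [HS1, §7]. ∎

## 4. Proof of Theorem B

Continuing the iteration of §3 beyond $\omega_1$ would collapse cardinals. Instead we build the enumerations in the ground model, and attach a Cohen real to every index.

### 4.1. A tower in the ground model

Work in $V$. A *tower* is a set $I$ with a function $\operatorname{rk}:I\to\kappa$ and, for each $i\in I$, a sequence $\langle f_\xi(i):\xi<\ell(i)\rangle$ of elements of smaller rank, where $\ell(i)<\kappa$.

A subset is *closed* if it is closed under the partial functions $f_\xi$. Write $\langle e\rangle$ for the closure of $e$. A set is *finitely generated* (f.g.) if it equals $\langle e\rangle$ for some finite, possibly empty, $e$.

An *embedding* is an injection that preserves $\operatorname{rk}$ and $\ell$ and commutes with all $f_\xi$. Its range is closed. An embedding of $\langle e\rangle$ is determined by its values on $e$.

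A tower is *hereditarily almost disjoint* (HAD) if $\langle i\rangle\cap\langle j\rangle$ is f.g. for all $i,j$. In an HAD tower, the f.g. sets are closed under binary unions and intersections. Closed subsets of HAD towers are HAD.

**Lemma 4.** *There is an HAD tower $I$ of size $\kappa$, with ranks unbounded in $\kappa$, that has the following properties.*

**(T1)** *Every subset of $I$ of size less than $\kappa$ is contained in some $\langle j\rangle$.*

**(T2)** *Let $C\subseteq B$ and $F$ be f.g. subsets of $I$. Every embedding $C\to I$ extends to an embedding $\pi:B\to I$ with $\pi[B\setminus C]\cap F=\emptyset$.*

*Proof.* We build a continuous increasing chain $\langle I_\alpha:\alpha<\kappa\rangle$ of HAD towers of size less than $\kappa$, each closed in the later ones. Let $I_0=\emptyset$. Unions at limit stages are HAD, because closures of old elements never change.

Given $I_\alpha$, consider all triples $\tau=(C,B,\pi)$, where $C\subseteq B$ are f.g. subsets of $I_\alpha$ and $\pi:C\to I_\alpha$ is an embedding. Each triple is determined by a finite amount of data from $I_\alpha$, so there are fewer than $\kappa$ of them. For each $\tau$, attach a copy $B_\tau$ of $B$, identifying $C$ with $\pi[C]$ by $\pi$ and using new elements for $B\setminus C$. Use disjoint sets of new elements for different triples. Call the resulting tower $J$.

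We check that $J$ is HAD. For $i\in B_\tau$, the set $\langle i\rangle\cap I_\alpha=\langle i\rangle\cap\pi[C]$ is f.g., because $B_\tau$ is HAD. So $\langle i\rangle\cap I_\alpha$ is f.g. for every $i\in J$. If $i$ and $j$ lie in a common $B_\tau$, then $\langle i\rangle\cap\langle j\rangle$ is f.g. Otherwise
$$\langle i\rangle\cap\langle j\rangle=(\langle i\rangle\cap I_\alpha)\cap(\langle j\rangle\cap I_\alpha),$$
which is f.g. because $I_\alpha$ is HAD.

Obtain $I_{\alpha+1}$ from $J$ by adding one element $j$ whose sequence enumerates $J$ and whose rank exceeds all ranks in $J$. This is possible because $|J|<\kappa$ and $\kappa$ is regular. The result is HAD, since $\langle j\rangle\cap\langle i\rangle=\langle i\rangle$ for every $i\in I_{\alpha+1}$.

Let $I=\bigcup_{\alpha<\kappa}I_\alpha$. The top elements added at successor stages have strictly increasing ranks, so ranks are unbounded and $|I|=\kappa$. Every subset of size less than $\kappa$ lies in some $I_\alpha$, which gives (T1). For (T2), take $I_\alpha$ containing $B$, $F$ and the range of the given embedding, and use the copy of $B$ attached at that stage. ∎

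### 4.2. The model

Let $P$ be the poset of finite partial functions from $I\times\omega$ to $2$. This is the forcing that adds $\kappa$ Cohen reals. Let $G$ be $P$-generic over $V$, and let $a_i$, for $i\in I$, be the Cohen reals. Put $A=\{a_i:i\in I\}$. Let $\mathfrak A$ be the tower on $A$ that makes $i\mapsto a_i$ an isomorphism.

To obtain automorphisms of $I$, let $H$ be $\operatorname{Coll}(\omega,\kappa)$-generic over $V[G]$. Apply the definitions of §2 with
$$W=V[G][H]=V[H][G],\qquad\Pi=\mathfrak A.$$
Use the rank function of $\mathfrak A$, and let $b\prec a$ mean $b\in\langle a\rangle\setminus\{a\}$. Then $\operatorname{cl}(s)=\langle s\rangle$. Clearly $A$, $\operatorname{rk}$ and $\prec$ lie in $D(\emptyset)$, and $A\subseteq N$.

The collapse is weakly homogeneous. So for each formula, its truth in $W$ at parameters from $V[G]$ is definable in $V[G]$. It follows by $\in$-induction that $N\subseteq V[G]$. It also follows that $N$ is a definable class of $V[G]$ that does not depend on $H$. Since $P$ is ccc, the models $V$, $N$ and $V[G]$ have the same cardinals and cofinalities.

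In $V[H]$ the tower $I$ is countable. A back-and-forth argument using (T2) therefore gives:

**(T3)** In $V[H]$, every isomorphism between f.g. subsets of $I$ extends to an automorphism of $I$.

Here every such isomorphism already belongs to $V$, since it is determined by finitely many values. An automorphism $\pi\in V[H]$ of $I$ acts on $P$, sends $\dot a_i$ to $\dot a_{\pi i}$, and fixes the canonical name for $\mathfrak A$.

**Lemma 5.** *Hypotheses* (H1)–(H3) *hold. Moreover, the filter in* (H3) *can be chosen to contain $A\setminus\operatorname{cl}(u)$ for every finite $u$.*

*Proof.* If $b\prec a$, then $b$ is obtained from $a$ by applying finitely many of the functions $f_\xi$ of $\mathfrak A$. This gives (H1). Hypothesis (H2) holds because points are reals.

For (H3), let $X=t[\bar a]$, where $\bar a$ enumerates $s=\{a_i:i\in e\}$, and let $a_j\in X\setminus\operatorname{cl}(s)$. In $I$, put
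$$S=\langle e\rangle,\qquad B=\langle j\rangle,\qquad C=B\cap S.$$
Since $I$ is HAD, $C=\langle e'\rangle$ for some finite $e'$. Since $j\notin C$, all points of $c=\{a_i:i\in e'\}$ have rank less than $\operatorname{rk}a_j$. The map $i\mapsto a_i$ on $C$ lies in $D(c)$, because it is the unique embedding $C\to\mathfrak A$ with the given values on $e'$.

Choose $p\in G$ that forces, over $V[H]$, the statement $\dot a_j\in t[\dot{\bar a}]$. Its restriction $p'$ to $(B\cup S)\times\omega$ forces the same statement. Indeed, let $q\le p'$. By (T2) and (T3), some automorphism $\pi$ fixes $B\cup S$ pointwise and moves the other indices used by $p$ away from those used by $q$. Then $\pi p$ is compatible with $q$ and forces the statement. So we may assume $p=p'$. Let $p_0$ be the restriction of $p$ to $(B\setminus C)\times\omega$.

For f.g. $F\subseteq I$, let $Q_F$ be the set of all $a_{\pi(j)}$, where $\pi:B\to I$ is an embedding such that
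$$\pi\restriction C=\mathrm{id},\qquad\pi[B\setminus C]\cap F=\emptyset,\qquad\pi p_0\in G.$$

Each $Q_F$ is nonempty. Given any condition $q$, apply (T2) with $F$ enlarged to include the indices used by $q$. This gives $\pi$ satisfying the first two requirements, with $\pi p_0$ compatible with $q$. By genericity, some $\pi$ satisfies all three.

Also $Q_{F\cup F'}\subseteq Q_F\cap Q_{F'}$. So the sets $Q_F$ generate a proper filter $\mathcal F$ on $A$. Since $j\in B\setminus C$, the set $Q_F$ is disjoint from $\{a_i:i\in F\}$. This gives the last assertion of the lemma.

Next, $\mathcal F\in D(c)$. Its generators are exactly the sets obtained as follows. Fix a f.g. subset $F^*$ of $\mathfrak A$, and collect the values $\psi(j)$ of all embeddings $\psi:B\to\mathfrak A$ such that

- $\psi(i)=a_i$ for $i\in C$;
- $\psi[B\setminus C]\cap F^*=\emptyset$;
- $\psi(i)(k)=p_0(i,k)$ for $(i,k)\in\operatorname{dom}p_0$.

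This description uses only $\mathfrak A$, elements of $V$, and the map $i\mapsto a_i$ on $C$.

Finally, $Q_S\subseteq X$. If $\pi$ witnesses $a_{\pi(j)}\in Q_S$, then $\pi\cup\mathrm{id}_S$ is an isomorphism from $B\cup S$ onto $\pi[B]\cup S$. Extend it to an automorphism $\hat\pi$ by (T3). Then
$$\hat\pi p=\pi p_0\cup\bigl(p\restriction(S\times\omega)\bigr)\in G,$$
and this condition forces $\dot a_{\pi(j)}\in t[\dot{\bar a}]$. Hence $X\in\mathcal F$. ∎

Lemma 5 has the following immediate consequence.

$(\dagger)$ If $X\in D(s)$ and $X\subseteq\operatorname{cl}(u)$ for some finite $u$, then $X\subseteq\operatorname{cl}(s)$.

### 4.3. Verification of Theorem B

**BPI and $\mathrm{KW}(\mathbb R)$.** These follow from Theorem 1, since $A\subseteq\mathbb R$ and $\mathbb R^{<\omega}$ injects canonically into $\mathbb R$.

**Closure under short sequences.** Let $\delta<\kappa$, and let $\langle x_\xi:\xi<\delta\rangle\in V[G]$ be a sequence of elements of $N$. For $x\in V[G]$, the relation $x=t[\bar a]$ is definable in $V[G]$. So in $V[G]$ we can choose pairs $y(\xi)=(t_\xi,\bar\imath_\xi)\in V$, with $\bar\imath_\xi\in I^{<\omega}$, such that $x_\xi=t_\xi[a_{\bar\imath_\xi}]$.

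Take a name $\dot y\in V$ for $y$ that is forced to be a $\delta$-sequence of such ground model pairs. For each $\xi$, choose in $V$ a maximal antichain deciding $\dot y(\xi)$. These antichains are countable. So the indices that occur in their conditions, or in the decided tuples $\bar\imath_\xi$, form a set in $V$ of size less than $\kappa$. By (T1), this set is contained in some $\langle j\rangle$.

The map $i\mapsto a_i$ on $\langle j\rangle$ is the unique embedding into $\mathfrak A$ that sends $j$ to $a_j$. It therefore lies in $D(\{a_j\})$. It determines which member of each antichain belongs to $G$, hence it determines $y$ and all the tuples $a_{\bar\imath_\xi}$. Thus $\langle x_\xi:\xi<\delta\rangle\in D(\{a_j\})$, and this sequence belongs to $N$.

**$\mathrm{DC}_{<\kappa}$.** Let $\delta<\kappa$. Suppose that in $N$ every sequence of length less than $\delta$ from a set $X$ is assigned a nonempty set of permitted next values in $X$. Using choice in $V[G]$, build a sequence of length $\delta$ that always takes a permitted value. The recursion continues at every stage, because each initial segment belongs to $N$. The whole sequence belongs to $N$ as well.

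**Choice for families of well-orderable sets.** Let $X\in N$ be well-orderable in $N$. Some enumeration of $X$ lies in some $D(u)$, so $X\subseteq D(u)$. By Lemma 2, the set
$$X^*=\bigcup_{x\in X}\operatorname{supp}x$$
is contained in $\operatorname{cl}(u)$. It belongs to $D(\operatorname{supp}X)$, so $(\dagger)$ gives $X^*\subseteq\operatorname{cl}(\operatorname{supp}X)$. By (H1), $X\subseteq D(\operatorname{supp}X)$.

Now let $\mathcal X\in N\cap D(E)$ be a family of nonempty sets, each well-orderable in $N$. Apply (D2) to $\langle(X,\bar s_X):X\in\mathcal X\rangle$. This gives a choice function in $D(E)$, which belongs to $N$.

**Failure of choice for $\kappa$ sets of reals.** For $\alpha<\kappa$, let $A_\alpha=\{a\in A:\operatorname{rk}a\ge\alpha\}$. These are nonempty sets of reals, and their sequence belongs to $N$. Suppose it had a choice function in some $D(s)$. For each value $a$ of this function we have $\{a\}\in D(s)$, so $a\in\operatorname{cl}(s)$ by $(\dagger)$. But the ranks in $\operatorname{cl}(s)$ are bounded below $\kappa$, a contradiction.

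This completes the proof of Theorem B. ∎
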